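\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{exmp}{Example}[section]

\def\bR{\mathbb R}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\sX{\mathcal X}
\def\sY{\mathcal Y}
\def\sZ{\mathcal Z}
\def\sP{\mathcal P}
\def\sQ{\mathcal Q}
\def\sT{\mathcal T}
\def\sE{\mathcal E}
\def\sR{\mathcal R}
\def\sD{\mathcal D}
\def\Var{\mathrm{Var}}
\def\vp{\varphi}
\def\ii{\mathrm i}
\def\M{\mathrm M}
\def\eff{\hat\theta^{\mathrm{eff}}_{n,N}}
\def\Im{\operatorname{Im}}

\title{Efficient Semi-Supervised Estimation from a\\ Black-Box Supervised Estimator}
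\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of a Euclidean parameter from $n$ labeled pairs $(X_i,Y_i)$ and $N$ unlabeled covariates. Existing general estimators that reach the semiparametric efficiency bound need a formula for the influence function and conditions under which its nuisance components can be estimated. We ask whether anything is needed beyond a supervised estimator, and show that nothing is. A single procedure, which only calls the supervised estimator as a black box, achieves the optimal variance reduction at every distribution where that estimator is asymptotically linear, for every $N$, on any countably generated covariate space. It needs no Donsker, smoothness, rate or additional moment condition. We also prove converses. When the marginal and conditional distributions are modeled separately and $N/n$ has a finite limit, an efficient semi-supervised estimator exists \emph{if and only if} an efficient supervised estimator exists. This equivalence fails in general models, for which we give the correct criterion. Finally, for $N\asymp n$ we bound the minimax error of the efficient expansion above and below by the minimax risk of a regression problem, which determines exactly when efficiency can hold uniformly. The main tool is an estimator of the influence function of a black box whose error is controlled, in finite samples, by the black box's own linearization error.
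\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $Z=(X,Y)$ have distribution $P$ on $\sZ=\sX\times\sY$, with covariate marginal $P_X$. We observe a labeled sample $Z_1,\dots,Z_n$ drawn i.i.d.\ from $P$, and an independent unlabeled sample $X_{n+1},\dots,X_{n+N}$ drawn i.i.d.\ from $P_X$. The target is $\theta(P)\in\bR^p$, where $P$ ranges over a model $\sP$.

\citet{xu2025} developed a general theory for this problem. Suppose that $P_X$ and $P_{Y\mid X}$ are modeled separately, and that $N/(n+N)\to\gamma\in(0,1)$. Their Theorem 4.1 identifies the efficiency bound as
\begin{equation}
\label{eq:xws}
\Var[\vp^*(Z)]-\gamma\Var[\phi^*(X)],\qquad \phi^*(x)=\bE[\vp^*(Z)\mid X=x],
\end{equation}
where $\vp^*$ is the supervised efficient influence function. Their Theorem 4.4 attains \eqref{eq:xws} by correcting an efficient supervised estimator, under four further conditions:
\begin{enumerate}
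\item[(i)] the influence function has a known form $\vp_\eta$, and a consistent estimator of $\eta$ is available;
\item[(ii)] the functions $\vp_\eta$ form a Donsker class and are Lipschitz in $\eta$;
\item[(iii)] their conditional expectations given $X$ are H\"older smooth of order greater than $\dim(\sX)$;
\item[(iv)] a well-conditioned series basis grows slowly relative to the estimation error of $\eta$.
\end{enumerate}
They note that (iii) cannot be verified in practice, and leave the removal of the Donsker condition open. We remove all four conditions, and then determine whether the hypotheses that remain are necessary.

\subsection{The three settings}
We use the terminology of \citet{xu2025}, and treat their three settings together by letting $N=N_n$ take values in $\{0,1,2,\dots,\infty\}$. The \emph{supervised} setting is $N=0$. The \emph{ordinary semi-supervised} setting is $0<N<\infty$. The \emph{ideal semi-supervised} setting, in which $P_X$ is known, is $N=\infty$. We write $\gamma_n=N/(n+N)$, with $\gamma_n=1$ if $N=\infty$.

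\subsection{Main results}
\begin{enumerate}
\item We estimate the influence function of an arbitrary estimator by rerunning it on half-samples (Theorem~\ref{thm:IF}). The squared error is bounded by the estimator's truncated squared linearization error, plus a term that is $O(1/n)$ under four moments. The bound does not depend on the sample space.

\item We convert any asymptotically linear supervised estimator, with influence function $\vp$, into a semi-supervised estimator with variance $\Var[\vp]-\gamma\Var[\bE(\vp\mid X)]$, for all $\gamma\in[0,1]$ (Theorem~\ref{thm:main}). This is the conclusion of Theorems 3.6 and 4.4 of \citet{xu2025}, for a different estimator and without (i)--(iv). The only condition is that the $\sigma$-field of $\sX$ be countably generated, and this cannot be dropped (Proposition~\ref{prop:countable}).

\item For $\gamma<1$ and in any model, every asymptotically linear semi-supervised estimator is matched or improved by one obtained in this way (Theorem~\ref{thm:converse}). This yields a necessary and sufficient condition for the efficiency bound to be attainable (Corollary~\ref{cor:iff}). In separable models the condition is that the supervised bound be attainable. In other models that is not enough (Theorem~\ref{thm:counter}).

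\item For $\gamma\in(0,1)$, the best uniform accuracy of the efficient expansion is governed by the minimax risk for learning $\bE(\vp\mid X)$ (Theorem~\ref{thm:rate}). Our confidence intervals are uniformly valid even when this function cannot be learned uniformly (Proposition~\ref{prop:uniform}).
\end{enumerate}

\subsection{Related literature}
Augmenting an estimator by the conditional mean of its influence function goes back to \citet{robins1994}. Semi-supervised versions have been developed for means \citep{zhang2019,zhang2022}, linear regression \citep{chakrabortty2018} and U-statistics \citep{kim2024}. Cross-fitting \citep{schick1986,klaassen1987,chernozhukov2018} is known to replace Donsker conditions by $L_2$-consistency of the fitted regression; see \citet{ji2025} for M-estimation and \citet{lee2026} for means. The closest general result is that of \citet{testa2025}, who treat general targets and also allow covariate shift, which we do not. They start from a known influence function, and assume that its conditional mean is estimated consistently in order to obtain efficiency.

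A second line of work, growing out of prediction-powered inference \citep{angelopoulos2023}, accepts an arbitrary supervised estimator and reruns it on predicted responses \citep{miao2024,zou2026}. It needs little knowledge of the estimator, but \citet{zou2026} show that it is generally not efficient. They identify the need to derive the influence function and to estimate its conditional mean well as the price of efficiency. To our knowledge, ours is the first procedure that is efficient with black-box access alone.

The idea that an asymptotically linear estimator reveals its own influence function is due to \citet{klaassen1987}, who proved consistent estimability for locally asymptotically linear estimators. Theorem~\ref{thm:IF} is a finite-sample result of this kind, with an error bound and with an assumption at one distribution only. Its proof uses the familiar fact that subsample averaging damps the higher-order terms of the decomposition of \citet{hoeffding1948}; see \citet{buja2006}. Universal consistency of local averaging is classical \citep{stone1977,gyorfi2002}. Our counterexample for non-separable models adapts the discovery of \citet{ritov1990} that the information bound for $\int f^2$ is unattainable. Related limits on uniform inference with missing data were emphasized by \citet{robins1997}.

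\subsection{Notation}
We write $Pf=\int f\,dP$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(P)$. The mean-zero functions form $L_2^0(P)$. For a random function $\hat f$, the quantities $P\hat f$, $\|\hat f\|$ and $\Var_P(\hat f)$ integrate over a new observation only. Averages over the labeled, unlabeled and pooled samples are $\bP_n$, $\bP_N$ and $\bP_{n+N}$. If $N=\infty$, the last two denote $P_X$. The functions $\phi,\phi^*,\phi^\dagger$ are always the conditional expectations of $\vp,\vp^*,\vp^\dagger$ given $X$. We measure errors by
\[
\M(\xi)=\bE\min\{1,\xi^2\},\qquad d_P(\hat f,f)=\bE\min\{1,\Var_P(\hat f-f)\}.
\]
Thus $\M(\xi_n)\to0$ if and only if $\xi_n=o_p(1)$, and $\M(\xi_1+\dots+\xi_k)\le k\sum_j\M(\xi_j)$. The symbol $C_\sigma$ denotes a finite constant that depends only on $\sigma$ and may change from line to line. Estimators are measurable and defined for all inputs.

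\subsection{Organization of the paper}
Section~\ref{sec:bound} reviews efficiency bounds. Section~\ref{sec:IF} estimates the influence function, and Section~\ref{sec:est} constructs the efficient estimator. Sections~\ref{sec:converse} and \ref{sec:rate} contain the converse results. Applications and open questions are in Sections~\ref{sec:app} and \ref{sec:dis}. All proofs are in the Appendix.

\section{Overview of semi-supervised efficiency theory}
\label{sec:bound}
We follow Chapter 25 of \citet{vaart1998}. A \emph{path} is a map $t\mapsto P_t\in\sP$ with $P_0=P$ that is differentiable in quadratic mean at $0$. The \emph{tangent space} $\sT$ is the closed linear span of the scores of paths. A \emph{gradient} is a function $\vp\in L_2^0(P)^p$ with $\frac{d}{dt}\theta(P_t)|_{t=0}=P[\vp s]$ for every path with score $s$. Whenever we discuss regularity or efficiency, we assume that a gradient exists. The unique gradient with coordinates in $\sT$ is $\vp^*$. An estimator $T_n$ is \emph{regular} if $\sqrt n\{T_n-\theta(P_{h/\sqrt n})\}$ has the same limit law under $P_{h/\sqrt n}$ for all paths and all $h$.

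We call the model \emph{separable} if $\sT=\sT_X\oplus\sT_{Y\mid X}$ at each $P$, where $\sT_X$ consists of functions of $x$, and $\sT_{Y\mid X}$ is the closed span of the scores of paths that keep $P_X$ fixed. This covers the models of \citet{xu2025}, including the nonparametric model.

\begin{definition}[Asymptotic linearity]
For $\vp\in L_2^0(P)^p$ and $g\in L_2^0(P_X)^p$, let
\[
\Lambda_n(\vp,g)=\bP_n\vp+(\bP_{n+N}-\bP_n)g .
\]
An estimator $T_n$ is \emph{asymptotically linear} at $P$ with \emph{influence pair} $(\vp,g)$ if $T_n-\theta(P)=\Lambda_n(\vp,g)+o_p(n^{-1/2})$. A supervised estimator has \emph{influence function} $\vp$ if this holds with $g=0$.
\end{definition}

When $\gamma_n\to\gamma\in(0,1)$, this reparametrizes the definition of \citet{xu2025}, whose two components are $\vp-\gamma g$ and $\sqrt{\gamma(1-\gamma)}\,g$. Since $\Lambda_n(\vp,g)=\bP_n(\vp-\gamma_ng)+\gamma_n\bP_Ng$, expanding the variance gives
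\begin{equation}
\label{eq:var}
n\Var[\Lambda_n(\vp,g)]=\Sigma_{\gamma_n}(\vp)+\gamma_n\Var_P(\phi-g),\qquad
\Sigma_\gamma(\vp):=\Var_P(\vp)-\gamma\Var_P(\phi).
\end{equation}
For a given $\vp$, the best choice is therefore $g=\phi$.

\begin{lemma}
\label{lem:bound}
Let $\gamma_n\to\gamma$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma<1$. An estimator with influence pair $(\vp,g)$ is regular if and only if $\vp$ is a gradient. There is a unique gradient $\vp^\dagger$ for which $\vp^\dagger-\gamma\phi^\dagger$ has coordinates in $\sT$. Every regular and asymptotically linear estimator has asymptotic variance $\succeq\Sigma_\gamma(\vp^\dagger)$, with equality if and only if $\vp=\vp^\dagger$ and $\gamma(g-\phi^\dagger)=0$.
\item[(b)] Suppose that the model is separable. Then $\vp^\dagger=\vp^*$ for $\gamma<1$, and the lower bound $\Sigma_\gamma(\vp^*)$ holds for all $\gamma\in[0,1]$.
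\end{enumerate}
\end{lemma}

A regular and asymptotically linear estimator that attains the bound is called \emph{efficient}. We claim no novelty for Lemma~\ref{lem:bound}. Part (b) corresponds to Theorems 3.1 and 4.1 of \citet{xu2025}, and part (a) is the two-sample form of the missing data calculation of \citet{robins1994}.

\begin{remark}
In general $\vp^\dagger\ne\vp^*$. If $X$ and $Y$ are independent $N(\theta,1)$ variables, then $\vp^\dagger=\{(x-\theta)+(1-\gamma)(y-\theta)\}/(2-\gamma)$. The bound is $(1-\gamma)/(2-\gamma)$, whereas \eqref{eq:xws} equals $(2-\gamma)/4$.
\end{remark}

\section{Estimating the influence function of a black box}
\label{sec:IF}
Let $D:\sZ^m\to\bR$ be a statistic. We have in mind $D=\sqrt m\,\hat\theta_m$, which is close to $t+m^{-1/2}\sum_jf(Z_j)$ for an unknown constant $t$ and an unknown function $f$. Asymptotic linearity says nothing about the effect of replacing one observation, since that effect is of a smaller order than the remainder. Nor does it guarantee that $D$ has any moments. We handle the first difficulty by averaging over half-samples, and the second by working with $e^{\ii D}$, which is bounded and turns sums into products.

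Arrange $2m$ observations in pairs $(Z_{j,0},Z_{j,1})$, $j=1,\dots,m$. For $\omega\in\{0,1\}^m$, let $Z^\omega=(Z_{1,\omega_1},\dots,Z_{m,\omega_m})$, and let $Z^{\omega,j,z}$ be $Z^\omega$ with its $j$-th entry replaced by $z$. Define
\begin{equation}
\label{eq:IFhat}
A_0=\frac1{2^m}\sum_\omega e^{\ii D(Z^\omega)},\qquad
A(z)=\frac1{m2^m}\sum_{\omega}\sum_{j=1}^m e^{\ii D(Z^{\omega,j,z})},\qquad
\hat f(z)=\sqrt m\,\Im\frac{A(z)}{A_0},
\end{equation}
with $\hat f=0$ if $A_0=0$. Let
\[
\delta_m(f)=\frac1m+P\left[\frac{f^4}{m+f^2}\right].
\]
This tends to zero for every $f\in L_2(P)$, and is $O(1/m)$ if $Pf^4<\infty$.

\begin{theorem}
\label{thm:IF}
Let $P$ be a distribution on any measurable space. Let $f\in L_2^0(P)$ satisfy $Pf^2\le\sigma^2$, let $t\in\bR$, and put
\[
r=\M\Big(D(Z_1,\dots,Z_m)-t-m^{-1/2}\sum_{j=1}^mf(Z_j)\Big).
\]
Then the estimator \eqref{eq:IFhat} satisfies
\[
d_P(\hat f,f)\le C_\sigma\{r+\delta_m(f)\},\qquad
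\Pr\big(\|\hat f\|_\infty>C_\sigma\sqrt m\big)\le C_\sigma\{r+\delta_m(f)\}.
\]
The same holds if $D$ and $t$ also depend on a random element $U$ that is independent of the $Z$'s and is held fixed in \eqref{eq:IFhat}.
\end{theorem}

Thus $2m$ observations determine the influence function, up to an irrelevant additive constant, about as accurately as it linearizes the estimator at sample size $m$. The statistic $D$ need not be continuous, symmetric or integrable.

\begin{remark}[Computation]
\label{rmk:MC}
The averages in \eqref{eq:IFhat} may be replaced by averages over $b$ independent uniform draws of $(\omega,j)$. This adds $C_\sigma m/b$ to the bounds, as shown at the end of the proof. With $b=m^2$, the estimator of the next section keeps all of its guarantees and uses $O(n^3)$ calls to the black box.
\end{remark}

\section{The efficient estimator}
\label{sec:est}
\subsection{Construction}
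\begin{assumption}
\label{asu:countable}
The $\sigma$-field of $\sX$ is countably generated.
\end{assumption}
This holds for the Borel $\sigma$-field of any separable metric space, and places no restriction on $P$ or $\sY$. Fix nested finite partitions $\Pi_n$ of $\sX$ that together generate the $\sigma$-field and have $K_n=o(n)$ cells. For instance, take the partition generated by the first $\lfloor\frac12\log_2n\rfloor$ generators.

Let $\hat\theta_n$ be a supervised estimator. We describe the case $p=1$; for $p>1$, apply the construction to each coordinate. Let $n\ge8$ and $m=\lfloor n/8\rfloor$. Split the labeled sample into folds $I_1,I_2$ of sizes $n_1,n_2\ge\lfloor n/2\rfloor$. For $l=1,2$, proceed as follows.
\begin{enumerate}
\item From $2m$ observations outside $I_l$, compute \eqref{eq:IFhat} with $D=\sqrt m\,\hat\theta_m$. Call the result $\hat\vp_l$.
\item Evaluate $\hat\vp_l$ at $2m$ other observations outside $I_l$, and subtract the mean of these values. Let $\hat\phi_l(x)$ be the average of the centered values whose covariates lie in the same cell of $\Pi_n$ as $x$, or $0$ if there are none.
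\end{enumerate}
Writing $\bP_{I_l}$ for the average over $I_l$, the estimator is
\begin{equation}
\label{eq:eff}
\eff=\hat\theta_n+\gamma_n\sum_{l=1}^2\frac{n_l}{n}\,(\bP_N-\bP_{I_l})\hat\phi_l ,
\end{equation}
with no correction if $N=0$.

\subsection{Efficiency}
We begin with a finite-sample bound. Given $\theta\in\bR$ and $\vp\in L_2^0(P)$, let $\phi_n$ be the conditional expectation of $\vp$ given the cell of $\Pi_n$ that contains $X$, and let
\[
\rho_k=\M\big(\sqrt k\{\hat\theta_k-\theta-\bP_k\vp\}\big),\qquad
\nu_n=\sum_{B\in\Pi_n}P[\vp^21_B]\min\Big\{1,\frac1{mP_X(B)}\Big\}.
\]
For every $a>0$,
\begin{equation}
\label{eq:nu}
\nu_n\le a^2K_n/m+P[\vp^21\{|\vp|>a\}].
\end{equation}
If $\bE[\vp^2\mid X]\le a^2$, then simply $\nu_n\le a^2K_n/m$.

\begin{theorem}
\label{thm:finite}
Let $p=1$. For all $P$, $n\ge8$, $0\le N\le\infty$, $\theta\in\bR$, $g\in L_2^0(P_X)$, and $\vp\in L_2^0(P)$ with $P\vp^2\le\sigma^2$,
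\[
\M\Big(\sqrt n\big\{\eff-\theta-\Lambda_n(\vp,g)\big\}\Big)\le C_\sigma\big\{\rho_n+\rho_m+\delta_m(\vp)+\nu_n+\|g-\phi_n\|^2\big\}.
\]
\end{theorem}

With $g=\phi$, each term on the right vanishes under asymptotic linearity alone. This leads to our main result.

\begin{theorem}
\label{thm:main}
Suppose that Assumption~\ref{asu:countable} holds. Let $P$ be any distribution at which $\hat\theta_n$ is asymptotically linear, with influence function $\vp$. Then, for every sequence $N=N_n\in\{0,1,\dots,\infty\}$,
\[
\eff-\theta(P)=\bP_n(\vp-\phi)+\bP_{n+N}\phi+o_p(n^{-1/2}).
\]
If $\gamma_n\to\gamma\in[0,1]$, then in addition:
\begin{enumerate}
\item[(a)] $\sqrt n\{\eff-\theta(P)\}\rightsquigarrow N\big(0,\Var_P(\vp)-\gamma\Var_P(\phi)\big)$;
\item[(b)] if $\hat\theta_n$ is regular at $P$, then so is $\eff$;
\item[(c)] if the model is separable and $\hat\theta_n$ is efficient at $P$ in the supervised setting, then $\eff$ is efficient at $P$.
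\end{enumerate}
\end{theorem}

The construction uses neither the model nor the functional, so one estimator serves all such $P$ at once. Part (b) includes $\gamma=1$, where the unlabeled samples drawn from $P$ and from $P_{h/\sqrt n}$ need not be contiguous.

\subsection{Confidence intervals}
Let $p=1$, and let $\hat v_n=\sum_l(n_l/n)\{s_l^2(\hat\vp_l-\hat\phi_l)+(1-\gamma_n)s_l^2(\hat\phi_l)\}$, where $s_l^2$ denotes the variance under $\bP_{I_l}$. We say that $\hat\theta_n$ is \emph{uniformly asymptotically linear} over a class $\sQ$, with influence functions $\vp_P$, if
\begin{equation}
\label{eq:unif}
\lim_{n\to\infty}\sup_{P\in\sQ}\rho_n=0\qquad\text{and}\qquad\lim_{a\to\infty}\sup_{P\in\sQ}P[\vp_P^21\{|\vp_P|>a\}]=0 .
\end{equation}

\begin{proposition}
\label{prop:uniform}
Suppose that \eqref{eq:unif} holds, and let $v_n=\Var_P(\vp_P)-\gamma_n\Var_P(\phi_n)$. Uniformly over $P\in\sQ$, we have $\hat v_n-v_n=o_p(1)$, and the bounded Lipschitz distance between the law of $\sqrt n\{\eff-\theta(P)\}$ and $N(0,v_n)$ tends to zero.
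\end{proposition}

Since $v_n\le\Var_P(\vp_P)$, the correction is uniformly safe. If $v_n$ is bounded away from zero, then the intervals $\eff\pm z_{1-\alpha/2}(\hat v_n/n)^{1/2}$ have asymptotic coverage $1-\alpha$ uniformly over $\sQ$. Taking $\sQ=\{P\}$ gives intervals under the hypotheses of Theorem~\ref{thm:main} whenever the limiting variance is positive.

\section{When is the efficiency bound attainable?}
\label{sec:converse}
\subsection{A necessary and sufficient condition}
Theorem~\ref{thm:main} presupposes a supervised estimator. The next result shows that nothing is lost by doing so when $\gamma<1$.

\begin{theorem}
\label{thm:converse}
Suppose that Assumption~\ref{asu:countable} holds, $N_n<\infty$ and $\gamma_n\to\gamma$. Let $T_n$ be a semi-supervised estimator with influence pair $(\vp_P,g_P)$ at every $P$ in a set $\sP_0$.
\begin{enumerate}
\item[(a)] If $\gamma<1$, there is a supervised estimator with influence function $\vp_P$ at every $P\in\sP_0$.
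\item[(b)] For every $\gamma\in[0,1]$, there is a semi-supervised estimator with influence pair $(\vp_P,\phi_P)$ at every $P\in\sP_0$.
\end{enumerate}
Both estimators require only black-box access to $(T_n)$.
\end{theorem}

By \eqref{eq:var}, the estimator in (b) reduces the asymptotic variance of $T_n$ by $\gamma\Var_P(\phi_P-g_P)$. Combining Theorems~\ref{thm:main} and \ref{thm:converse} with Lemma~\ref{lem:bound} gives the following.

\begin{corollary}
\label{cor:iff}
Suppose that Assumption~\ref{asu:countable} holds and $\gamma_n\to\gamma<1$. In any model $\sP$, there is a semi-supervised estimator that is efficient at every $P\in\sP$ if and only if there is a supervised estimator with influence function $\vp_P^\dagger$ at every $P\in\sP$. In a separable model, this holds if and only if there is a supervised estimator that is efficient at every $P\in\sP$.
\end{corollary}

\subsection{Two counterexamples}
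One might hope that an efficient supervised estimator suffices in every model. It does not. Let $Y=(W,V)$, and consider the model in which $X,W,V$ are independent and
\begin{equation}
\label{eq:counter}
X\sim N(\mu,1),\qquad W\sim N\Big(\mu-\int_0^1f^2,\;1\Big),\qquad V\sim f .
\end{equation}
Here $\mu\in\bR$, and $f$ is any density on $[0,1]$ with $0<\inf f\le\sup f<2$.

\begin{theorem}
\label{thm:counter}
In model \eqref{eq:counter}, let $\theta(P)=(\bE X+\bE W)/2$. The supervised estimator $\bP_n(X+W)/2$ is efficient at every $P$. If $\gamma_n\to\gamma\in(0,1)$, then no semi-supervised estimator is efficient at every $P$.
\end{theorem}

The constraint that links $X$ and $W$ is irrelevant to the supervised bound. Unlabeled data make it relevant, but exploiting it would require an impossibly accurate estimate of $\int f^2$. Assumption~\ref{asu:countable} is needed as well.

\begin{proposition}
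\label{prop:countable}
Let $\sX=\{0,1\}^{\bR}$ with the product $\sigma$-field, let $\sY=\{0,1\}$, let $\sP$ be the nonparametric model, and let $\theta(P)=\bE Y$. The sample mean is an efficient supervised estimator at every $P$. If $\gamma_n\to\gamma\in(0,1)$, then no semi-supervised estimator is efficient at every $P$.
\end{proposition}

\section{Uniform efficiency and the optimal remainder}
\label{sec:rate}
Like the results of \citet{xu2025}, Theorem~\ref{thm:main} is pointwise in $P$. We now ask how small the remainder of the efficient expansion can be, uniformly over a class $\sQ$. Let $p=1$, and suppose that each $P\in\sQ$ has an associated $\vp_P\in L_2^0(P)$ with $P\vp_P^2\le\sigma^2$. Define
\[
\sE(n,N)=\inf_T\sup_{P\in\sQ}\M\big(\sqrt n\{T-\theta(P)-\Lambda_n(\vp_P,\phi_P)\}\big),\qquad
\sR(k)=\inf_{\hat g}\sup_{P\in\sQ}d_P(\hat g,\phi_P).
\]
The first infimum is over all semi-supervised estimators. The second is over all functions of $x$ fitted to $k$ labeled observations, so $\sR$ is a minimax regression risk. Let $\bar\delta_k=\sup_{\sQ}\delta_k(\vp_P)$, and let $\bar\rho_n=\sup_\sQ\rho_n$ for any given supervised estimator.

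\begin{theorem}
\label{thm:rate}
For all $n\ge2$ and $1\le N<\infty$,
\[
C_\sigma^{-1}\gamma_n(1-\gamma_n)\,\sR(n+2N)-\bar\delta_N\;\le\;\sE(n,N)\;\le\;6\,\sR(\lfloor n/2\rfloor)+3\bar\rho_n .
\]
In particular, if \eqref{eq:unif} holds and $\gamma_n\to\gamma\in(0,1)$, then $\sE(n,N_n)\to0$ if and only if $\sR(k)\to0$.
\end{theorem}

The upper bound is the usual cross-fitting argument. The lower bound says that any estimator with a small remainder can be turned into a good estimator of $\phi_P$, so the regression step cannot be avoided.

\begin{exmp}[Rough regression functions]
Let $X$ be uniform on $[0,1]^d$ and $Y\mid X\sim N(\mu(X),1)$. Suppose that $|\mu|\le1$ and $|\mu(x)-\mu(x')|\le|x-x'|^\alpha$, where $\alpha\in(0,1]$, so that condition (iii) is not met. Take $\theta=\bE Y$ and $\hat\theta_n=\bP_nY$. Then $\bar\rho_n=0$ and $\bar\delta_n=O(1/n)$. With $K_n\asymp n^{d/(2\alpha+d)}$ equal cubes, Theorem~\ref{thm:finite} bounds the remainder of \eqref{eq:eff} by $O(n^{-2\alpha/(2\alpha+d)})$.

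Conversely, any $\hat g$ yields the estimator $\hat g-\int\hat g+\bP_kY$ of $\mu$, whose squared error is $\Var_P(\hat g-\phi_P)+O_p(1/k)$. The minimax lower bound of \citet{stone1982} therefore gives $\sR(k)\gtrsim k^{-2\alpha/(2\alpha+d)}$. Hence $\sE(n,N)\asymp n^{-2\alpha/(2\alpha+d)}$ for $N\asymp n$, and \eqref{eq:eff} attains this rate.
\end{exmp}

\begin{exmp}[No uniform efficiency]
Let $X$ be uniform on $[0,1]$, let $Y=1_B(X)$ for any Borel set $B$ of measure $1/2$, and let $\vp_P=Y-1/2$. Suppose that $B$ contains an independently and randomly chosen half of each dyadic interval of length $2^{-J}$. The choice is guessed incorrectly with probability $1/2$ on each interval that contains no observation. Bessel's inequality gives $\sR(k)\ge(1-k2^{-J})/8$ for all $J$, so $\sR(k)\ge1/8$. Thus no estimator of a mean has the efficient expansion uniformly when $\gamma\in(0,1)$.

On this class, the sample mean and the constant $1/2$ show that $\sE(n,N)\le\min\{\gamma_n,1-\gamma_n\}/4$. So the factor $\gamma_n(1-\gamma_n)$ in Theorem~\ref{thm:rate} has the right order.
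\end{exmp}

\section{Applications}
\label{sec:app}
To apply Theorem~\ref{thm:main}, one need only know that the supervised estimator is asymptotically linear.

\begin{exmp}[M-estimation]
Theorem~\ref{thm:main} covers every M-estimator that satisfies the conditions of Theorem 5.23 of \citet{vaart1998}, as well as sample quantiles at points of positive density. The influence function of a quantile jumps at the parameter, so it is not Lipschitz in that parameter, and it involves the unknown density. Neither fact matters for \eqref{eq:eff}.
\end{exmp}

\begin{exmp}[U-statistics]
A U-statistic with a square-integrable kernel is asymptotically linear \citep[Theorem 12.3]{vaart1998}. No further condition is needed. For Kendall's $\tau$, this removes the sectional variation and smoothness conditions used by \citet{xu2025}.
\end{exmp}

\begin{exmp}[Average treatment effect]
Any asymptotically linear estimator of the average treatment effect may be used, including the double machine learning estimators of \citet{chernozhukov2018}, whose nuisance estimates need not lie in a Donsker class. The vector $X$ may contain confounders, treatments and surrogates. Nothing is assumed about the regression on the surrogates.
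\end{exmp}

\begin{exmp}[Prediction-powered inference]
A pre-trained prediction is a fixed function of $X$, so prediction-powered estimators are semi-supervised estimators. By Theorem~\ref{thm:converse}(b), any such estimator with influence pair $(\vp,g)$ can be improved to $(\vp,\phi)$, whatever the quality of the predictions. Good predictions can also be used to define the first cells of $\Pi_n$, with the aim of reducing the term $\|\phi-\phi_n\|^2$ in Theorem~\ref{thm:finite}.
\end{exmp}

\section{Discussion}
\label{sec:dis}
In separable models, semi-supervised efficiency requires nothing beyond supervised efficiency. Regularity of the conditional influence function affects only the speed and the uniformity with which the bound is approached.

Our results have limits. First, at $\gamma=1$ we do not claim the necessity in Corollary~\ref{cor:iff}, the regularity of the estimator in Theorem~\ref{thm:converse}(b), or a bound for non-separable models. Second, the constant $C_\sigma$ grows exponentially in $\sigma^2$, so the black box should be rescaled before use. We have not studied numerical performance, and when a formula for the influence function is available it will be much cheaper to use it. Third, we assume that the two samples share a covariate distribution. It would be interesting to know how much of the theory survives under covariate shift.

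\appendix
\section{Proof of main results}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
(a) Consider a path with score $s$. The marginal path is differentiable in quadratic mean with score $\bE[s\mid X]$ \citep[Proposition A.5.5]{bickel1993}. Since $N/n$ has a finite limit, the log-likelihood ratio of $P_{h/\sqrt n}$ to $P$ for the two samples is asymptotically normal \citep[Theorem 7.2]{vaart1998}, with linear term
\[
\frac h{\sqrt n}\Big\{\sum_{i\le n}s(Z_i)+\sum_{i>n}\bE[s\mid X_i]\Big\}.
\]
The covariance of this term with $\sqrt n\Lambda_n(\vp,g)=\sqrt n\{\bP_n(\vp-g)+\bP_{n+N}g\}$ is $hP[(\vp-g)s]+hP[gs]=hP[\vp s]$. By Le Cam's third lemma, $\sqrt n\{T_n-\theta(P_{h/\sqrt n})\}$ has a normal limit with mean $hP[(\vp-\vp^*)s]$ and a variance that does not depend on the path. This proves the first claim.

On $L_2^0(P)$, define $\langle u,v\rangle_\gamma=\langle u,v-\gamma\bE[v\mid X]\rangle$. This is an inner product with $(1-\gamma)\|u\|^2\le\langle u,u\rangle_\gamma\le\|u\|^2$, and $\Sigma_\gamma(\vp)$ is the Gram matrix of the coordinates of $\vp$. The gradients form the closed affine space $\vp^*+(\sT^\perp)^p$. By the projection theorem, exactly one gradient $\vp^\dagger$ has coordinates that are $\langle\cdot,\cdot\rangle_\gamma$-orthogonal to $\sT^\perp$. This orthogonality says that $\vp^\dagger-\gamma\phi^\dagger$ has coordinates in $\sT$. For any gradient $\vp$, it follows that $\Sigma_\gamma(\vp)=\Sigma_\gamma(\vp^\dagger)+\Sigma_\gamma(\vp-\vp^\dagger)$. Now use \eqref{eq:var}.

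(b) Elements of $\sT_{Y\mid X}$ have conditional mean zero given $X$. So the components of $\vp^*$ in $\sT_X$ and $\sT_{Y\mid X}$ are $\phi^*$ and $\vp^*-\phi^*$. In particular, $\vp^*-\gamma\phi^*$ has coordinates in $\sT$, and $\vp^\dagger=\vp^*$.

If $\gamma=1$, an estimator with pair $(\vp,g)$ equals $\theta(P)+\bP_n(\vp-g)+o_p(n^{-1/2})$. Along a path that fixes $P_X$, only the law of the labeled sample changes. Le Cam's third lemma and regularity then give $\vp-g-\vp^*\perp\sT_{Y\mid X}$. Thus $\vp^*-\phi^*$ is the projection of $\vp-g$ onto $\sT_{Y\mid X}$, and $\Var_P(\vp-g)\succeq\Var_P(\vp^*-\phi^*)=\Sigma_1(\vp^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IF}]
The bounds are linear in $r$, so the version with $U$ follows by conditioning on $U$. The factor $e^{\ii t}$ cancels from $A(z)/A_0$, so we may take $t=0$. For complex $h$, we write $\Var_P(h)=P|h-Ph|^2$.

\emph{Step 1: separating the linear part.} Let $u(z)=e^{\ii f(z)/\sqrt m}$ and
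\[
\Delta(z_1,\dots,z_m)=e^{\ii D(z_1,\dots,z_m)}-\prod_{j}u(z_j).
\]
Since $|e^{\ii a}-e^{\ii b}|\le\min\{2,|a-b|\}$, we have $\bE|\Delta|^2\le4r$. Put $c_j=\{u(Z_{j,0})+u(Z_{j,1})\}/2$ and $\Gamma=\prod_jc_j$. Then
\begin{equation}
\label{eq:split}
A_0=\Gamma+\Xi_0,\qquad A(z)=u(z)\,\frac1m\sum_j\prod_{k\ne j}c_k+\Xi(z),
\end{equation}
where $\Xi_0=2^{-m}\sum_\omega\Delta(Z^\omega)$, $\Xi=m^{-1}\sum_j\Xi_j$, and $\Xi_j(z)=2^{-m}\sum_\omega\Delta(Z^{\omega,j,z})$.

\emph{Step 2: the remainder.} We claim that
\begin{equation}
\label{eq:Xi}
\bE|\Xi_0|^2\le4r,\qquad m\,\bE\,\Var_P(\Xi)\le4r .
\end{equation}
The first bound is Jensen's inequality. For the second, take the Hoeffding decomposition $\Delta=\sum_{I\subseteq\{1,\dots,m\}}\Delta_I$ in $L_2(P^m)$. Here $\Delta_I$ depends only on the arguments in $I$ and integrates to zero in each of them, and $\sum_I\bE|\Delta_I|^2=\bE|\Delta|^2$. The terms with $j\notin I$ contribute only a constant to $\Xi_j$. Hence
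\[
\Xi_j(z)-P\Xi_j=\sum_{I\ni j}2^{1-|I|}\sum_{\omega\in\{0,1\}^{I\setminus\{j\}}}\Delta_I\big(z,(Z_{k,\omega_k})_{k\in I\setminus\{j\}}\big),
\]
with $z$ in position $j$. Draw $z$ from $P$, independently of the data. For any two distinct terms of the double sum, some observation appears in exactly one of them, so the terms are orthogonal. Therefore $\bE\,\Var_P(\Xi_j)=\sum_{I\ni j}2^{1-|I|}\bE|\Delta_I|^2$. By convexity of the variance,
\[
m\,\bE\,\Var_P(\Xi)\le\sum_j\bE\,\Var_P(\Xi_j)=\sum_I|I|\,2^{1-|I|}\,\bE|\Delta_I|^2\le4r,
\]
because $k2^{1-k}\le1$ for every integer $k\ge0$.

\emph{Step 3: the denominator.} Let $\kappa=e^{-\sigma^2-1}/2$ and $f_{jl}=f(Z_{j,l})$. Let $G$ be the event that
\[
\max_{j,l}f_{jl}^2\le m,\qquad\frac1{2m}\sum_{j,l}f_{jl}^2\le\sigma^2+1,\qquad|\Xi_0|\le\kappa .
\]
The first condition fails with probability at most $2mP(f^2>m)\le4\delta_m(f)$. Chebyshev's inequality, applied to $f^21\{f^2\le m\}$, shows that the first holds and the second fails with probability at most $P[f^41\{f^2\le m\}]/(2m)\le\delta_m(f)$. The third fails with probability at most $4r/\kappa^2$. So $\Pr(G^c)\le C_\sigma\{r+\delta_m(f)\}$.

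On $G$ we have $|c_j|=\cos a_j$, where $a_j=(f_{j0}-f_{j1})/(2\sqrt m)\in[-1,1]$. On this interval, $\cos a\ge1-a^2/2\ge e^{-a^2}$. Also $\sum_ja_j^2\le\sigma^2+1$. Therefore $|c_j|\ge1/2$, $|\Gamma|\ge2\kappa$ and $|A_0|\ge\kappa$. Since $|A(z)|\le1$, this gives $\|\hat f\|_\infty\le\sqrt m/\kappa$ on $G$, which proves the second assertion of the theorem. Moreover, $|c_j^{-1}-1|\le2|1-c_j|\le(|f_{j0}|+|f_{j1}|)/\sqrt m$. So $\eta=m^{-1}\sum_j(c_j^{-1}-1)$ satisfies $|\eta|\le2\{(\sigma^2+1)/m\}^{1/2}$ on $G$.

\emph{Step 4: conclusion.} On $G$, \eqref{eq:split} gives
\[
\frac{A(z)}{A_0}=(1+\zeta)u(z)+\frac{\Xi(z)}{A_0},\qquad\zeta=(1+\eta)\Big(1-\frac{\Xi_0}{A_0}\Big)-1,
\]
and $|\zeta|^2\le C_\sigma(m^{-1}+|\Xi_0|^2)$. Thus
\[
\hat f-f=\big\{\sqrt m\sin(f/\sqrt m)-f\big\}+\Im(\zeta\sqrt m\,u)+\Im(\sqrt m\,\Xi/A_0).
\]
We have $(\sin a-a)^2\le4\min\{a^2,a^4\}\le8a^4/(1+a^2)$, so the first term has variance at most $8\delta_m(f)$. The second has variance at most $|\zeta|^2mP|u-1|^2\le|\zeta|^2\sigma^2$. The third has variance at most $m\Var_P(\Xi)/\kappa^2$. By \eqref{eq:Xi}, $\bE[1_G\Var_P(\hat f-f)]\le C_\sigma\{r+\delta_m(f)\}$. Adding $\Pr(G^c)$ proves the first assertion.

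For Remark~\ref{rmk:MC}, note that the Monte Carlo errors in $A_0$ and in each $A(z)$ have second moments at most $1/b$. Absorbing them into $\Xi_0$ and $\Xi$ replaces $4r$ in \eqref{eq:Xi} by $8r+2m/b$. The rest of the proof is unchanged.
\end{proof}

The next two lemmas are standard in form. We include proofs because we need them with no moments beyond the second.

\begin{lemma}
\label{lem:hist}
Let $\vp\in L_2^0(P)$ with $P\vp^2\le\sigma^2$. Let $\hat\vp$ be a random bounded function, and let $\hat\phi$ be obtained from it by step 2 of Section~\ref{sec:est}, using $2m$ observations independent of $\hat\vp$. Then $\|\hat\phi\|_\infty\le2\|\hat\vp\|_\infty$ and
\[
\bE\min\{1,\|\hat\phi-\phi_n\|^2\}\le6\nu_n+3\sigma^2/m+6\,d_P(\hat\vp,\vp).
\]
\end{lemma}
\begin{proof}
The first claim is clear. For the second, condition on $\hat\vp$ and write $\hat\vp=\vp+e+\text{constant}$, where $Pe=0$. Let $HF$ be the histogram of the uncentered values of a function $F$, equal to zero on empty cells. Jensen's inequality within each cell gives $\bE\|HF\|^2\le\|F\|^2$.

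Given that a cell $B$ contains $k\ge0$ points, the mean squared error of $H\vp$ on $B$ is $\Var(\vp\mid B)/k$ if $k\ge1$, and $\bE[\vp\mid B]^2$ if $k=0$. Both are at most $2\bE[\vp^2\mid B]/(k+1)$. For the binomial count $k$, we have $\bE[1/(k+1)]\le\min\{1,1/(mP_X(B))\}$. Thus $\bE\|H\vp-\phi_n\|^2\le2\nu_n$.

Let $w$ be the sample mean of $\vp+e$, so that $\bE w^2\le(\sigma^2+\|e\|^2)/m$. Then $\hat\phi-\phi_n=(H\vp-\phi_n)+He-wH1$, where $|H1|\le1$. So the conditional expectation of $\|\hat\phi-\phi_n\|^2$ is at most $6\nu_n+3\sigma^2/m+6\|e\|^2$. Truncate at $1$ and average over $\hat\vp$.
\end{proof}

\begin{lemma}
\label{lem:cross}
Let $g\in L_2(P_X)$. For $l=1,2$, let $\hat g_l$ be a real function of $x$ fitted to the labeled observations outside $I_l$. Then
\[
\gamma_n\sum_l\frac{n_l}n(\bP_N-\bP_{I_l})\hat g_l=(\bP_{n+N}-\bP_n)g+\frac{\xi_1+\xi_2}{\sqrt n},\qquad\M(\xi_l)\le d_P(\hat g_l,g).
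\]
\end{lemma}
\begin{proof}
Assume that $N>0$, since otherwise there is nothing to prove. As $\gamma_n(\bP_N-\bP_n)g=(\bP_{n+N}-\bP_n)g$, the identity holds with $\xi_l=\sqrt n\,\gamma_n(n_l/n)(\bP_N-\bP_{I_l})(\hat g_l-g)$. Condition on $\hat g_l$, and suppose that $V=\Var_P(\hat g_l-g)$ is finite. Then $\xi_l$ has mean zero, and variance at most $n\gamma_n^2(1/N+1/n)V=\gamma_nV$. So the conditional expectation of $\min\{1,\xi_l^2\}$ is at most $\min\{1,V\}$, which is also true if $V=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Theorem~\ref{thm:IF}, with $t=\sqrt m\,\theta$ and $f=\vp$, gives $d_P(\hat\vp_l,\vp)\le C_\sigma\{\rho_m+\delta_m(\vp)\}$. Lemma~\ref{lem:hist} then gives
\begin{equation}
\label{eq:phihat}
\bE\min\{1,\|\hat\phi_l-g\|^2\}\le C_\sigma\{\rho_m+\delta_m(\vp)+\nu_n+\|g-\phi_n\|^2\}.
\end{equation}
By Lemma~\ref{lem:cross}, the quantity to be bounded is $\M(\sqrt n\{\hat\theta_n-\theta-\bP_n\vp\}+\xi_1+\xi_2)$. This is at most $3\rho_n+3\sum_ld_P(\hat\phi_l,g)$, and \eqref{eq:phihat} completes the proof.
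\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:finite} to each coordinate, with $g=\phi$. Asymptotic linearity gives $\rho_n,\rho_m\to0$. Dominated convergence gives $\delta_m(\vp)\to0$, and \eqref{eq:nu} gives $\nu_n\to0$. The martingale convergence theorem gives $\|\phi-\phi_n\|\to0$. This proves the expansion. Part (a) follows from \eqref{eq:var} and the central limit theorem. Part (c) follows from (a), (b) and Lemma~\ref{lem:bound}(b).

For (b), Lemma~\ref{lem:bound}(a) with $N=0$ shows that $\vp$ is a gradient. If $\gamma<1$, the same lemma shows that $\eff$ is regular. It remains to treat $\gamma=1$. Let $Q_n=P_{h/\sqrt n}$ for a path with score $s$, and write $\eff=S_n+S_n'$, where
\[
S_n=\hat\theta_n-\gamma_n\sum_l\frac{n_l}n(\bP_{I_l}-P)\hat\phi_l,\qquad S_n'=\gamma_n\sum_l\frac{n_l}n(\bP_N-P)\hat\phi_l .
\]
Under $P$, \eqref{eq:phihat}, Theorem~\ref{thm:IF} and Lemma~\ref{lem:hist} show that each coordinate satisfies
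\begin{equation}
\label{eq:contig}
\|\hat\phi_l-\phi\|=o_p(1),\qquad\|\hat\phi_l\|_\infty=O_p(\sqrt n).
\end{equation}
Chebyshev's inequality, conditional on $\hat\phi_l$, then gives $S_n=\theta(P)+\bP_n(\vp-\phi)+o_p(n^{-1/2})$. These statements involve only the labeled sample, so by contiguity they also hold under $Q_n$. By Le Cam's third lemma, under $Q_n$,
\[
\sqrt n\{S_n-\theta(P)\}\rightsquigarrow N\big(hP[(\vp-\phi)s],\Var_P(\vp-\phi)\big).
\]
Since $\sqrt n\{\theta(Q_n)-\theta(P)\}\to hP[\vp s]$, it suffices to show that $\sqrt nS_n'\to hP[\phi s]$ in probability under $Q_n$.

We argue for one coordinate. Let $q_0$ and $q_n$ be densities of $P$ and $Q_n$ with respect to a common measure. Let $w_n=\sqrt n(\sqrt{q_n}-\sqrt{q_0})$, which converges to $hs\sqrt{q_0}/2$ in $L_2$. Then
\[
\sqrt n(Q_n-P)\hat\phi_l=2\int\hat\phi_l\sqrt{q_0}\,w_n+n^{-1/2}\int\hat\phi_l\,w_n^2 .
\]
By \eqref{eq:contig}, the first term converges in probability to $hP[\phi s]$. For any $a>0$, the second is bounded in absolute value by
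\[
\frac{\|\hat\phi_l\|_\infty}{\sqrt n}\Big\{\int\big|w_n^2-\tfrac14h^2s^2q_0\big|+\tfrac14h^2P[s^21\{s^2>a\}]\Big\}+\frac{h^2a\|\hat\phi_l\|}{4\sqrt n}.
\]
Letting $n\to\infty$ and then $a\to\infty$ shows that it is $o_p(1)$. Finally, $Q_n\hat\phi_l^2\le2\|\hat\phi_l\|^2+2n^{-1}\|\hat\phi_l\|_\infty^2\int w_n^2=O_p(1)$. Hence $\sqrt n(\bP_N-Q_n)\hat\phi_l=O_p(\sqrt{n/N})=o_p(1)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
It suffices to argue along an arbitrary sequence of distributions in $\sQ$, and we may assume that $v_n$ converges. By \eqref{eq:nu} and \eqref{eq:unif}, the bound of Theorem~\ref{thm:finite} with $g=\phi_n$ tends to zero. By conditional Jensen's inequality, the variables $\phi_n^2$ inherit uniform integrability from $\vp_P^2$. So $\sqrt n\Lambda_n(\vp_P,\phi_n)$ satisfies the Lindeberg condition, and its variance is $v_n$ by \eqref{eq:var}. This proves the normal approximation.

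The standard deviation $s_l$ is a seminorm, and $\bE[s_l^2(\hat h)\mid\hat h]\le\Var_P(\hat h)$ for any $\hat h$ fitted outside $I_l$. By Theorem~\ref{thm:IF} and \eqref{eq:phihat}, replacing $(\hat\vp_l,\hat\phi_l)$ with $(\vp_P,\phi_n)$ changes $\hat v_n$ by $o_p(1)$. Now apply the weak law of large numbers for uniformly integrable arrays, noting that $v_n=\Var_P(\vp_P-\phi_n)+(1-\gamma_n)\Var_P(\phi_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We work with one coordinate, and suppress the subscript $P$.

(a) Given $k$ labeled observations, with $k$ large, let $n$ be the largest integer such that $k':=n+N_n\le k$. Since $n+N_n\sim n/(1-\gamma)$, we have $k'/k\to1$. For a permutation $\pi$ of the first $k'$ observations, let $T^\pi$ be $T_n$ computed after permuting them and deleting the last $N_n$ labels. Our supervised estimator is the lower median of $T^\pi$ over all $\pi$.

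Let $\pi$ be uniformly random, and let $\bP_n^\pi$ average the first $n$ permuted observations. The permuted sample is i.i.d., so
\[
\sqrt n\{T^\pi-\theta(P)-\bP_{k'}\vp\}=S^\pi+R^\pi,\qquad S^\pi=\sqrt n(\bP_n^\pi-\bP_{k'})(\vp-g),
\]
where $R^\pi=o_p(1)$. Given the data, $S^\pi$ is a centered mean of a simple random sample. For almost every data sequence, its conditional law converges to $N(0,\gamma\Var_P(\vp-g))$. If this variance is zero, the convergence follows from Chebyshev's inequality. Otherwise it is the permutation central limit theorem for square-integrable i.i.d.\ data \citep[Theorem 13.25]{vaart1998}.

In either case, for each $\epsilon>0$, the conditional probabilities of $\{S^\pi\le\epsilon\}$ and $\{S^\pi\ge-\epsilon\}$ have almost sure limits greater than $1/2$. The conditional probability of $\{|R^\pi|>\epsilon\}$ is $o_p(1)$, by Markov's inequality. Thus the conditional median of $S^\pi+R^\pi$ is $o_p(1)$. Since $\bP_{k'}\vp-\bP_k\vp=o_p(k^{-1/2})$, the estimator has influence function $\vp$.

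(b) If $\gamma<1$, apply Theorem~\ref{thm:main} to the estimator from (a). If $\gamma=1$, then $T_n=\theta(P)+\bP_n(\vp-g)+o_p(n^{-1/2})$. Choose $m=m_n\to\infty$ so slowly that $4m+N_m\le\lfloor n/2\rfloor$ for large $n$. Carry out steps 1 and 2 of Section~\ref{sec:est} with this $m$, the partition $\Pi_m$, and $D=\sqrt m\,T_m$. As the unlabeled input $U$ of $T_m$, use $N_m$ further covariates from the training fold. Theorem~\ref{thm:IF} with $f=\vp-g$, together with Lemma~\ref{lem:hist}, shows that the resulting $\hat\phi_l$ satisfy $d_P(\hat\phi_l,\phi-g)\to0$. By Lemma~\ref{lem:cross}, adding the correction in \eqref{eq:eff} to $T_n$ changes its influence pair from $(\vp,g)$ to $(\vp,\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the two bounds.} Write $\kappa(f)=\int f^2$, $k_f=2\{f(V)-\kappa(f)\}$, $e_X=X-\bE X$ and $e_W=W-\bE W$. Along any path, the three marginals are differentiable in quadratic mean, and the score is the sum of their scores. Let $s(V)$ be the score of $f_t$. The densities are bounded by $2$, so $\int(f_t-f)^2=O(t^2)$, and $\kappa(f_t)$ has derivative $\langle k_f,s\rangle$. Every bounded mean-zero $s$ arises from $f_t=f(1+ts)$. Hence
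\[
\sT=\big\{a(e_X+e_W)+s(V)-\langle k_f,s\rangle e_W:\ a\in\bR,\ s\in L_2^0(f)\big\}.
\]
The function $(e_X+e_W)/2$ is a gradient and lies in $\sT$. So it equals $\vp^*$, which proves the first claim.

The function $u_f=e_X-e_W-k_f$ is orthogonal to $\sT$, so $\vp=\vp^*+cu_f$ is a gradient for every $c$. For this gradient,
\[
\vp-\gamma\phi=(1-\gamma)(\tfrac12+c)e_X+(\tfrac12-c)e_W-ck_f .
\]
This lies in $\sT$ if and only if $\frac12-c=(1-\gamma)(\frac12+c)+c\|k_f\|^2$. Therefore
\[
\vp^\dagger=\vp^*+c(f)u_f,\qquad c(f)=\frac{\gamma}{2(2-\gamma+\|k_f\|^2)} .
\]
Suppose that some semi-supervised estimator is efficient at every $P$. Corollary~\ref{cor:iff} gives a supervised estimator with influence function $\vp^\dagger$. Subtracting $\bP_n(X+W)/2$ from it gives a statistic $D_n$ with $D_n=c(f)\bP_nu_f+o_p(n^{-1/2})$ at every $P$. We show that this is impossible.

\emph{Step 2: a category argument.} Fix $\mu=0$, so that $u_f=X-W+\kappa(f)-2f(V)$. Let $\sD$ be the set of densities with $1/2\le f\le3/2$. It is complete in the $L_1$ metric. On $\sD$, the function $c$ is continuous, and $c(f)\ge b:=\gamma/6$ because $\|k_f\|^2\le1$. Let
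\[
r_n(f)=\bE_f\min\{1,\sqrt n\,|D_n-c(f)\bP_nu_f|\}.
\]
For each $n$, this is continuous on $\sD$, since the law of the sample is continuous in total variation and $c(f)u_f$ is continuous in probability. Also $r_n(f)\to0$ for each $f$. So the closed sets $\{f:\sup_{n\ge n_0}r_n(f)\le b/20\}$, $n_0\ge1$, cover $\sD$. By Baire's theorem, one of them contains a ball $\mathcal B$ of $\sD$. Choose a dyadic step function $f_0$ in the interior of $\mathcal B$ with $1/2<f_0<3/2$. Such functions are dense in $\sD$.

\emph{Step 3: undetectable perturbations.} Choose $J=J_n$ so that $2^J\ge n^3$ and $f_0$ is constant on dyadic intervals of length $2^{-J}$. Let $h_j$ equal $1$ and $-1$ on the two halves of the $j$-th such interval, and $0$ elsewhere. For signs $\omega_j\in\{-1,1\}$, put $f_\omega=f_0+n^{-1/4}\sum_j\omega_jh_j$. For large $n$, all of the $f_\omega$ lie in $\mathcal B$. They satisfy $\int f_0f_\omega=\kappa(f_0)$ and $\kappa(f_\omega)=\kappa(f_0)+n^{-1/2}$.

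Under $f_\omega$, the function $u_{f_0}$ therefore has mean $n^{-1/2}$. So $c(f_\omega)u_{f_\omega}-c(f_0)u_{f_0}$ has mean $-c(f_0)n^{-1/2}$, and its variance tends to zero uniformly in $\omega$. Let $\xi_n=\sqrt n\{D_n-c(f_0)\bP_nu_{f_0}\}$. Under $f_\omega$, uniformly in $\omega$,
\[
\xi_n=\sqrt n\{D_n-c(f_\omega)\bP_nu_{f_\omega}\}-c(f_0)+o_p(1).
\]
Markov's inequality and $r_n\le b/20$ on $\mathcal B$ now give
\begin{equation}
\label{eq:test}
\Pr\nolimits_{f_0}(|\xi_n|>b/2)\le0.1,\qquad\min_\omega\Pr\nolimits_{f_\omega}(|\xi_n|>b/2)\ge0.8-o(1).
\end{equation}

Finally, average the law of the sample under $f_\omega$ over independent uniform signs. The $X$-, $W$- and $V$-samples remain independent, because $\kappa(f_\omega)$ does not depend on $\omega$. We compare each with its law under $f_0$. The law of the $X$-sample is unchanged. The mean of each $W_i$ moves by $n^{-1/2}$, which gives total variation distance $2\Phi(1/2)-1<0.4$, where $\Phi$ is the standard normal distribution function. The averaged density of the $V$-sample equals $\prod_if_0(v_i)$ whenever the $v_i$ lie in distinct dyadic intervals. This gives distance at most $n^22^{-J}\to0$. The total distance is thus at most $0.4+o(1)$, which contradicts \eqref{eq:test}.
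\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:countable}]
The first claim is standard. A real function that is measurable for the product $\sigma$-field depends on only countably many coordinates. So for any sequence of estimators $T_n$, there is a coordinate $a\in\bR$ such that no $T_n$ depends on any $X_i(a)$. Let the coordinates of $X$ be independent fair coins, and let $Y=X(a)$. Then $\vp^*=\phi^*=X(a)-1/2$. By Lemma~\ref{lem:bound}, efficiency at this distribution requires
\[
\sqrt n\Big\{T_n-\frac12-\frac1{n+N}\sum_{i\le n}\Big(Y_i-\frac12\Big)\Big\}-\frac{\sqrt n}{n+N}\sum_{i>n}\Big\{X_i(a)-\frac12\Big\}=o_p(1).
\]
The two terms on the left are independent, and the second converges in law to $N(0,\gamma(1-\gamma)/4)$. Their difference therefore cannot be $o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For the upper bound, use \eqref{eq:eff} with $\hat\phi_l$ replaced by any regression estimator $\hat g$ fitted to $\lfloor n/2\rfloor$ observations outside $I_l$. By Lemma~\ref{lem:cross}, the error is at most $3\bar\rho_n+6\sup_\sQ d_P(\hat g,\phi_P)$. Take the infimum over $\hat g$.

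For the lower bound, let $T$ be any estimator, and let $r_P$ be its error at $P$ in the definition of $\sE(n,N)$. Put $c=\{\gamma_n(1-\gamma_n)\}^{1/2}$. Then
\[
\sqrt n\Lambda_n(\vp_P,\phi_P)=\sqrt n\,\bP_n(\vp_P-\gamma_n\phi_P)+N^{-1/2}\sum_{i>n}c\,\phi_P(X_i).
\]
Apply Theorem~\ref{thm:IF} on the space $\sX$, with $m=N$. Take $D=\sqrt n\,T$, viewed as a function of the unlabeled sample, and let $U$ be the labeled sample. Take $f=c\phi_P$ and $t=\sqrt n\{\theta(P)+\bP_n(\vp_P-\gamma_n\phi_P)\}$.

The resulting $\hat f$ is a function of $x$ that does not depend on $P$. It is computed from $n$ labeled observations and $2N$ covariates, and hence can be computed from $n+2N$ labeled observations. The map $a\mapsto a^4/(N+a^2)$ is convex and increasing in $|a|$, so $\delta_N(c\phi_P)\le\delta_N(\vp_P)$ by conditional Jensen's inequality. Since $c\le1$,
\[
c^2d_P(\hat f/c,\phi_P)\le d_P(\hat f,c\phi_P)\le C_\sigma(r_P+\bar\delta_N).
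\]
Take the supremum over $P$ and then the infimum over $T$. The final claim follows because $\sR$ is nonincreasing, and \eqref{eq:unif} implies that $\bar\rho_n\to0$ and $\bar\delta_N\to0$.
\end{proof}

\end{document}
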